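\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb, amsmath}

\title[Inversion Symmetry and Rigid Unit Modes]{Inversion Symmetry, Real Rigidity Matrices and Rigid Unit Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\ol}{\overline}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Owen and Power, due to Wegner in
the tetrahedral case, that the rigid unit modes of an inversion symmetric
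crystal framework in Maxwell equilibrium are determined by a single real
equation. An explicit real matrix is associated with each wave vector, and
one substitution identifies its kernel with the space of wave flexes. The
determinant of this matrix provides the equation. No operator theory, choice
of symmetric motif or division into cases is required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The rigid unit modes (RUMs) of a crystal are the vibrations which, to first
order, stretch none of its strong bonds \cite{gid-et-al}. When the crystal is
modelled by a periodic bar-joint framework in $\bR^d$ they become
infinitesimal flexes that are periodic up to a phase $z$ in the torus
$\bT^d$. The phases that occur form the RUM set $\Omega$. If constraints and
degrees of freedom are equal in number then $\Omega$ is the zero set of the
determinant of a square matrix $\Phi(z)$, the symbol function. See
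\cite{owe-pow} and \cite{pow}.

A complex equation amounts to two real ones, so in three dimensions one
expects $\Omega$ to consist of curves. Wegner \cite{weg} showed that for
tetrahedral crystals with a centre of inversion there is only one real
equation, which accounts for the surfaces of RUMs in such materials. Owen and
Power extended this to arbitrary crystal frameworks in Maxwell equilibrium.
Their theorem \cite[Theorem 5.12]{owe-pow} states that, in the presence of
inversion symmetry,
\[
\Omega=\bT^d\cap V(p),
\]
where $V(p)$ is the zero set of a polynomial $p$ in $z$ and $\ol z$ which is
real-valued on $\bT^d$.

Taken by itself this statement is satisfied by $p=|\det\Phi|^2$, with or
without symmetry. A sum of squares gives no reason to expect surfaces,
however. What gives the theorem its force, in both papers, is the stronger
fact that $\det\Phi$ becomes real when a simple phase factor is removed. We
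prove the theorem together with this stronger fact (Theorem \ref{t:main}).

Both earlier proofs begin with a complex matrix and compare its determinant
with the conjugate determinant. Wegner records the lattice shifts that
inversion induces on vertices and edges, rescales by half of these shifts,
and exchanges the rows in pairs. The pairing depends on the fact that no
tetrahedron is its own inverse image. Owen and Power regard the rigidity
matrix as a Hilbert space operator and take the Fourier transform of a
symmetry equation from \cite{owe-pow-sym}. They then treat two cases,
according to whether the motif can be chosen symmetrically, and they reach the
wave flexes through a Dirac delta argument.

Here we begin with a real matrix $H(q)$, given by the one-line formula
\eqref{e:H}. Substituting
\[
u(x)=e^{2\pi i q\cdot x}\big(a(x)-i\,a(-x)\big),\qquad a \text{ periodic},
\]
into the equation of a bar shows that $u$ is a flex exactly when $H(q)a=0$.
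The required real equation is then $\det H(q)=0$. The calculation is the same
for every bar and every motif, so there are no shifts to record, and joints or
bars at centres of inversion need no separate attention.

The devices behind the substitution are known. Attaching phases to the actual
positions of joints and bars is common in lattice dynamics (see Kane and
Lubensky \cite{kan-lub}) and plays the role of Wegner's half shifts. The
combination $a(x)-ia(-x)$ is, up to a constant, the one that links the Fourier
transform with the real transform of Hartley \cite{har}, and it is a form of
the reduction of centrohermitian matrices to real matrices (Lee \cite{lee}).
The principle that inversion combined with complex conjugation leads to real
bases is familiar in physics. Kedia, Souslov and Rocklin \cite{ked-sou-roc}
take the existence of such bases as their definition of generalised inversion
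symmetry. Our contribution is the closed formula for $H(q)$ and the direct
proof that it allows. No result from these sources is assumed.

Section 2 contains the definitions and Section 3 contains the whole proof. In
Section 4, which is not needed for the theorem, we explain when the real
equation produces surfaces and give two examples.

\section{Crystal Frameworks and Wave Flexes}

\subsection{Crystal frameworks.}
We write $x\cdot y=\sum_j x_jy_j$, without conjugation, and
$e^{2\pi iq}=(e^{2\pi iq_1},\dots,e^{2\pi iq_d})$ for $q$ in $\bR^d$.

\begin{definition}
A \textit{crystal framework} $\C=(F_v,F_e,\bZ^d)$ consists of a set
$\V\subseteq\bR^d$ of joints and a set $\E$ of bars $[x,y]=[y,x]$ between
joints, each invariant under integer translations and each with finitely many
orbits. The \textit{motif} $(F_v,F_e)$ is any choice of one joint and one bar
from each orbit. The framework is in \textit{Maxwell equilibrium} if
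$d|F_v|=|F_e|$. It has \textit{inversion symmetry} if the map $x\to-x$
preserves $\V$ and $\E$. In that case we write $-e=[-x,-y]$ for $e=[x,y]$.
\end{definition}

A velocity field $u:\V\to\bC^d$ is an \textit{infinitesimal flex} if $Ru=0$,
where
\begin{equation}\label{e:R}
(Ru)[x,y]=(x-y)\cdot\big(u(x)-u(y)\big).
\end{equation}
A general period lattice $L\bZ^d$ and centre of inversion $x_0$ are covered by
the definition, since replacing $x$ by $L^{-1}(x-x_0)$ and $u$ by $L^tu$
leaves \eqref{e:R} unchanged. Distinct joints may also share a position, with
$-x$ then denoting the image of the joint $x$ under the inversion.

\subsection{The symbol function.}
A \textit{wave} of phase $z\in\bT^d$ is a velocity field with
$u(x+n)=z^nu(x)$ for all $x\in\V$ and $n\in\bZ^d$. A \textit{wave flex} is a
wave that is an infinitesimal flex.

\begin{definition}
The \textit{RUM set} $\Omega$ of $\C$ is the set of phases of nonzero wave
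flexes. The \textit{symbol function} $\Phi(z)$ is the $|F_e|\times d|F_v|$
matrix that takes the values on $F_v$ of a wave $u$ of phase $z$ to the values
of $Ru$ on $F_e$.
\end{definition}

By \eqref{e:R} the entries of $\Phi(z)$ are Laurent polynomials with real
coefficients. A wave is freely determined by its values on $F_v$, and it
satisfies $(Ru)(e+n)=z^n(Ru)(e)$. Hence the wave flexes of phase $z$
correspond to the vectors in $\ker\Phi(z)$. (The convention of \cite{owe-pow}
interchanges $z$ and $\ol z$, which only conjugates the matrix.)

\section{A Real Rigidity Matrix}

From now on $\C$ has inversion symmetry. We identify $\bZ^d$-periodic
functions on $\V$ and on $\E$ with their vectors of values on the motif.

\subsection{From waves to a real matrix.}

\begin{definition}
For $q\in\bR^d$ and a periodic field $a:\V\to\bC^d$ let
\begin{equation}\label{e:H}
(H(q)a)[x,y]=(x-y)\cdot\Big(\big(a(x)-a(y)\big)\cos\theta
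+\big(a(-x)+a(-y)\big)\sin\theta\Big),
\end{equation}
where $\theta=\pi q\cdot(x-y)$.
\end{definition}

The right side is unchanged if $x$ and $y$ are exchanged or are both
translated by an integer vector. Thus $H(q)$ is an $|F_e|\times d|F_v|$
matrix, and its entries are visibly real.

Define permutation matrices on periodic functions by $(J_va)(x)=a(-x)$ and
$(J_eb)(e)=b(-e)$. Let $D_v$ be the diagonal matrix that multiplies the $d$
coordinates at $x\in F_v$ by $e^{2\pi iq\cdot x}$, and let $D_e$ be the one
that multiplies the coordinate at $[x,y]\in F_e$ by $e^{\pi iq\cdot(x+y)}$.

\begin{prop}\label{p:real}
If $z=e^{2\pi iq}$ then
\begin{equation}\label{e:equiv}
\Phi(z)\,D_v(I-iJ_v)=D_e(I+iJ_e)\,H(q).
\end{equation}
In particular the space of wave flexes of phase $z$ has dimension
$\dim\ker H(q)$.
\end{prop}

\begin{proof}
Let $a$ be periodic, let $b=H(q)a$ and let
$u(x)=e^{2\pi iq\cdot x}(a(x)-ia(-x))$. This is the wave of phase $z$ with
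values $D_v(I-iJ_v)a$ on $F_v$. For a bar $e=[x,y]$, dividing by
$e^{\pi iq\cdot(x+y)}$ leaves the phase $e^{i\theta}$ at $x$ and
$e^{-i\theta}$ at $y$, and so
\begin{align*}
\frac{u(x)-u(y)}{e^{\pi iq\cdot(x+y)}}
={}&\Big[\big(a(x)-a(y)\big)\cos\theta+\big(a(-x)+a(-y)\big)\sin\theta\Big]\\
&-i\Big[\big(a(-x)-a(-y)\big)\cos\theta-\big(a(x)+a(y)\big)\sin\theta\Big].
\end{align*}
Take the scalar product with $x-y$. The first bracket gives $b(e)$. The second
gives $-b(-e)$, since inversion changes the signs of $x-y$ and $\theta$. Thus
\[
(Ru)(e)=e^{\pi iq\cdot(x+y)}\big(b(e)+i\,b(-e)\big),
\]
which for $e$ in $F_e$ is \eqref{e:equiv}. The last assertion follows because
$(I+iJ)(I-iJ)=2I$ for $J=J_v,J_e$, so that the factors accompanying $\Phi(z)$
and $H(q)$ are invertible.
\end{proof}

\subsection{The real equation.}
In Maxwell equilibrium $H(q)$ is square and we may take determinants.

\begin{thm}\label{t:main}
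Let $\C=(F_v,F_e,\bZ^d)$ be a crystal framework in $\bR^d$ with inversion
symmetry and with $d|F_v|=|F_e|$. Let $f$ be the real-valued function
$f(q)=\det H(q)$.

(i) $\Omega=\{e^{2\pi iq}:f(q)=0\}$.

(ii) There are $k\in\bZ^d$ and $c\in\{\pm1,\pm i\}$ such that
\begin{equation}\label{e:det}
\det\Phi(e^{2\pi iq})=c\,e^{\pi ik\cdot q}f(q)\qquad\text{for all }q\in\bR^d.
\end{equation}

(iii) $\Omega=\bT^d\cap V(p)$ for a polynomial
$p(z_1,\dots,z_d,\ol z_1,\dots,\ol z_d)$ which is real-valued on $\bT^d$. One
can always take $p(e^{2\pi iq})=f(q)^2$, and if $k\in2\bZ^d$ one can take
$p(e^{2\pi iq})=f(q)$.
\end{thm}

\begin{proof}
Part (i) is immediate from Proposition \ref{p:real}. Taking determinants in
\eqref{e:equiv} gives \eqref{e:det} with
\[
c=\frac{\det(I+iJ_e)}{\det(I-iJ_v)},\qquad
k=\sum_{[x,y]\in F_e}(x+y)-2d\sum_{x\in F_v}x.
\]
The two matrices in $c$ have the same size and have eigenvalues $1\pm i$, so
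$c$ is a power of $i$. Inversion permutes the orbits of joints and the orbits
of bars. So if $s$ is the sum of the motif joints, or of the midpoints of the
motif bars, then $s\equiv-s$ modulo $\bZ^d$, that is, $2s\in\bZ^d$. Hence
$k\in\bZ^d$.

For (iii) take $p=c^{-2}z^{-k}(\det\Phi)^2$, or $p=c^{-1}z^{-k/2}\det\Phi$
when $k\in2\bZ^d$, and write $\ol z_j$ for $z_j^{-1}$.
\end{proof}

\begin{rem}
Equation \eqref{e:det} shows that $f$ is a trigonometric polynomial in the
half angles $\pi q_j$. It also gives the relation
$\det\Phi=\pm z^k\,\ol{\det\Phi}$ on $\bT^d$, which is the central step in
\cite{owe-pow}. Proposition \ref{p:real} gives more than this relation, since
it determines the multiplicities of the modes and does not require Maxwell
equilibrium.
\end{rem}

\section{Surfaces of Rigid Unit Modes}

\subsection{Changes of sign.}
The advantage of $f$ over $|\det\Phi|^2$ is that it can change sign.

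\begin{cor}
Let $\C$, $f$, $k$ and $c$ be as in Theorem \ref{t:main}.

(i) If $f(q)=0$ and $\nabla f(q)\neq0$ then $\Omega$ is a real analytic
hypersurface near $e^{2\pi iq}$.

(ii) If $f$ takes both signs then $\Omega$ has Hausdorff dimension at least
$d-1$.

(iii) The conclusion of (ii) holds whenever $k\notin2\bZ^d$ or $c=\pm i$.
\end{cor}

\begin{proof}
Part (i) is the implicit function theorem. For (ii) let $f(q')<0<f(q'')$. For
each small vector $w$ orthogonal to $q''-q'$ there is a zero of $f$ on the
segment from $q'+w$ to $q''+w$. So an orthogonal projection of the zero set
contains a ball of dimension $d-1$. For (iii), equation \eqref{e:det} and the
identity $\Phi(\ol z)=\ol{\Phi(z)}$ give
\[
f(q+n)=(-1)^{k\cdot n}f(q)\quad(n\in\bZ^d),\qquad f(-q)=c^2f(q).
\]
Hence either $f$ takes both signs, or $f=0$ and $\Omega=\bT^d$.
\end{proof}

\subsection{Two examples.}
The first example shows that the half angles cannot be avoided.

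\begin{example}
The grid framework has the single motif joint $0$ and $d$ motif bars, joining
$0$ to the standard basis vectors. Here $H(q)$ is diagonal with entries
$2\sin\pi q_j$, and $k=(1,\dots,1)$. A circle on which $z_1$ varies, with the
other coordinates fixed and different from $1$, meets $\Omega$ in exactly one
point. So no continuous real function on $\bT^d$ with zero set $\Omega$ can
change sign on this circle, although $f$ does change sign on its lift to
$\bR^d$.

For $d=2$ the determinant $(z_1-1)(z_2-1)$ of the symbol function is real and
nonzero when $z_2=\ol z_1\neq1$. Its real and imaginary parts therefore have
different zeros on the torus. The argument in the arXiv version of
\cite{owe-pow} ends by identifying these two zero sets, and \eqref{e:det}
takes the place of that step.
\end{example}

Wegner asserts that surfaces occur generically, and Owen and Power that they
occur typically. The second example, a deformed square grid of the kind
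studied in \cite{roc-et-al}, shows that some such qualification is necessary.

\begin{example}
Let $\tau\geq0$ and $2v=(\tau+\frac12,\frac12)$. Take $F_v=\{v,-v\}$ and the
four motif bars $[v,v-h]$ with $h=(\tau\pm\frac12,\pm\frac12)$. Since
$h\equiv2v$ modulo $\bZ^2$, inversion takes each bar to a translate of itself.
The framework is connected and is in Maxwell equilibrium.

In the variables $a(v)-a(-v)$ and $a(v)+a(-v)$ the rows of $H(q)$ are
$(h\cos\theta,\,h\sin\theta)$ with $\theta=\pi q\cdot h$. Rotating these two
variables through the angle $\pi\tau q_1$ reduces the four angles to
$\pm\alpha,\pm\beta$, where $\alpha=\frac\pi2(q_1+q_2)$ and
$\beta=\frac\pi2(q_1-q_2)$. Now form half sums and half differences of the
rows with opposite angles, and express vectors in the basis
$(\frac12,\frac12),(\frac12,-\frac12)$. It follows that $f$ is a nonzero
constant multiple of
\[
\det\begin{bmatrix}
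\tau\cos\alpha&\tau\cos\alpha&\sin\alpha&0\\
\cos\alpha&0&\tau\sin\alpha&\tau\sin\alpha\\
\tau\cos\beta&\tau\cos\beta&0&\sin\beta\\
0&\cos\beta&\tau\sin\beta&\tau\sin\beta
\end{bmatrix}
=\tau^2\sin^2(\alpha+\beta)-\tfrac14\sin2\alpha\sin2\beta,
\]
and hence of
\[
(4\tau^2-1)\sin^2\pi q_1+\sin^2\pi q_2.
\]
For $\tau<\frac12$ the RUM set consists of curves, while for $\tau>\frac12$ it
is the single point $(1,1)$.

For a three-dimensional example, take $\tau>\frac12$, stack copies of the
framework at integer heights, and join each joint to the one above it.
Inversion symmetry and Maxwell equilibrium are preserved, and the equations
for horizontal and vertical velocities separate. The RUM set is the union of
the surface $z_3=1$ and the circle $z_1=z_2=1$, so it is not a union of
surfaces.
\end{example}

\end{document}
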